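\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sL{{\mathcal L}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title{\Large\bf A short proof of the boundary Harnack principle for\\
subordinate Brownian motions with Gaussian components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Song and Vondra\v{c}ek proved a scale invariant boundary Harnack principle, with linear decay rate in $C^{1,1}$ open sets, for a large class of subordinate Brownian motions with a Gaussian component. We give a short proof of their theorem under the same assumptions. It needs no fluctuation theory, no Harnack inequality and no separate Carleson estimate. The lower bound comes from the Brownian heat kernel of a ball. The upper bound comes from one explicit barrier and one weighted supremum.
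\end{abstract}

\section{Introduction}

Let $d\ge2$. The sum of a Brownian motion in $\R^d$ and an independent pure jump L\'evy process with radial L\'evy density $j(|z|)$ is generated by
\begin{equation}\label{e:gen}
\sL h(y)=\Delta h(y)+\int_{\R^d}\big(h(y+z)-h(y)-\nabla h(y)\cdot z\,\1_{\{|z|<1\}}\big)\,j(|z|)\,dz .
\end{equation}
Near a smooth boundary, the Laplacian should force harmonic functions of $\sL$ to decay linearly. The boundary Harnack principle (BHP) makes this precise. Its proof has to control the values of a harmonic function on the whole space, because the process can reach them by jumping.

For $\Delta+\Delta^{\alpha/2}$, the BHP with linear decay rate in $C^{1,1}$ open sets is due to Chen, Kim, Song and Vondra\v{c}ek \cite{CKSV}. Kim, Song and Vondra\v{c}ek \cite{KSV} extended it to the processes described below. Chen and Wang \cite{CW1} treated non-symmetric operators whose jump part has order at most some $\beta<2$, by way of sharp Green function estimates and the Martin representation. Scale invariant results in Lipschitz domains with a sharp restriction on the angle are in \cite{CW2} and, for $\Delta+\Delta^{\alpha/2}$, in \cite{LZ}. The versions in \cite{BKK,CW3} hold in arbitrary open sets, but for these operators they are not scale invariant.

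The aim of this paper is a short and direct proof of the main theorem of \cite{KSV}. Let $W$ be the Brownian motion in $\R^d$ with generator $\Delta$, and let $S$ be an independent subordinator with $\E e^{-\lambda S_t}=e^{-t\phi(\lambda)}$, where
$$
\phi(\lambda)=\lambda+\int_0^\infty(1-e^{-\lambda t})\,\mu(t)\,dt,\qquad \mu\not\equiv0 .
$$
As in \cite{KSV}, the drift is normalized to be $1$. We assume that $\phi$ is a complete Bernstein function, that is, $\mu$ is completely monotone, and that
\begin{equation}\label{e:mu}
\sup_{0<t<K}\frac{\mu(t)}{\mu(2t)}<\infty\qquad\text{for every }K>0 .
\end{equation}
The process $X_t:=W_{S_t}$ has generator \eqref{e:gen} with
\begin{equation}\label{e:j}
j(u)=\int_0^\infty(4\pi t)^{-d/2}e^{-u^2/(4t)}\mu(t)\,dt,\qquad u>0 .
\end{equation}

An open set $D\subset\R^d$ is $C^{1,1}$ with characteristics $(R,\Lambda)$ if each $Q\in\partial D$ is the origin of orthonormal coordinates $y=(\wt y,y_d)$ in which
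$$
D\cap B(Q,R)=\{y\in B(0,R):\ y_d>\varphi(\wt y)\},
$$
where $\varphi(0)=0$, $\nabla\varphi(0)=0$, and $\nabla\varphi$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz. We do not require $D$ to be bounded or connected. For an open set $U$ we write $\delta_U(x):=\operatorname{dist}(x,U^c)$ and $\tau_U:=\inf\{t>0:X_t\notin U\}$.

\begin{defn}
A Borel function $f:\R^d\to[0,\infty)$ is \emph{regular harmonic} in a bounded open set $U$ if $f(x)=\E_x f(X_{\tau_U})$ for all $x\in U$. It is \emph{harmonic} in $U$ if it is regular harmonic in every open set whose closure is a compact subset of $U$. It \emph{vanishes continuously} on $D^c\cap B(Q,r)$ if it is zero there and is continuous at each point of $\partial D\cap B(Q,r)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{KSV}}]\label{t:main}
Let $X$ be as above and let $D$ be a $C^{1,1}$ open set with characteristics $(R,\Lambda)$. There is a constant $C=C(d,\phi,R,\Lambda)$ with the following property. If $Q\in\partial D$, $0<r\le R$, and $f:\R^d\to[0,\infty)$ is harmonic in $D\cap B(Q,r)$ and vanishes continuously on $D^c\cap B(Q,r)$, then
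\begin{equation}\label{e:bhp}
\frac{f(x)}{\delta_D(x)}\le C\,\frac{f(y)}{\delta_D(y)}\qquad\text{for all }x,y\in D\cap B(Q,r/2).
\end{equation}
\end{thm}

In \cite{KSV} the process is fixed, and the dependence of $C$ on $\phi$ is not displayed.

The proof in \cite{KSV} starts from the renewal function of a ladder height process. It shows, using fluctuation theory and Dirichlet forms, that this function is annihilated by $\sL$ in a half-space. The function is then transplanted to $D$, corrected and mollified to give exit estimates for boxes. These are combined with the Harnack inequality of \cite{RSV} and with a Carleson estimate, which is proved by a separate iteration.

Our proof has three ingredients.
\begin{enumerate}
\item A single weighted average of $f$ over a ball bounds $f$ from below, linearly up to the boundary of the ball. The same average bounds from above the contribution of long jumps (Lemma \ref{l:ball}).
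\item An explicit concave function of the distance to an exterior ball gives a linear bound for the mean exit time (Lemma \ref{l:barrier}). The only size condition needed here is $\int(1\wedge|z|^2)j(|z|)\,dz<\infty$.
\item A weighted supremum $N$ of $f$ satisfies $N\le cM+N/2$, where $M$ is the supremum of the averages above. Near $\partial D$ the factor $1/2$ comes from the barrier. Away from $\partial D$ it comes from stopping $X$ at a short deterministic time. This one inequality does the work of both the Harnack inequality and the Carleson estimate.
\end{enumerate}
Apart from standard facts about L\'evy processes and completely monotone functions, the only result used without proof is Proposition \ref{p:heat}, a classical estimate for Brownian motion in a ball.

Several of the devices are borrowed. Comparison with subordinate killed Brownian motion comes from \cite{SV}, and it gives the lower bounds in \cite{CKSV,KSV} as well. Those papers compare exit distributions, whereas we compare the processes at a fixed time. Obtaining a BHP from an integral lower bound and a matching supremum bound is the strategy of Ros-Oton and Serra \cite{RS}; see also \cite{BKK,DSS,Si}. Weighted suprema are standard in elliptic regularity theory, and were used for non-local equations by Caffarelli and Silvestre \cite{CS}. Correcting a distance function by a twice integrated error term is a classical way to build barriers. Exit time bounds like Lemma \ref{l:barrier} were obtained in \cite{KSV,BGR} by means of the renewal function. The facts in Section 2 are known (see \cite[Lemma 4.2]{RSV}, \cite[Section 2 and Lemma 4.2]{KSV} and \cite[Lemma 4.2]{CKSV}), and we include the short proofs.

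Section 2 collects the preliminaries. Sections 3 and 4 contain the first two ingredients, and Section 5 proves Theorem \ref{t:main}.

All constants are positive and, unless stated otherwise, depend at most on $d,\phi,R,\Lambda$. The value of $c$ may change at each occurrence, while $p,R_0,s_0,\kappa$ and $C_1$ stay fixed. We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $a^\pm:=(\pm a)\vee0$.

\section{Setting and Preliminary Results}

The function $j$ is positive, continuous and decreasing, and $\int(1\wedge|z|^2)j(|z|)\,dz<\infty$. Complete monotonicity and \eqref{e:mu} are used only in the next lemma.

\begin{lemma}\label{l:j}
There are constants $p\ge d+1$ and $c$ such that
$$
j(u)\le c\,(\rho/s)^p\,j(u+3\rho)\qquad\text{whenever }0<s\le\rho\le1\text{ and }u\ge s .
$$
\end{lemma}

\begin{proof}
Write $j=j_0+j_1$, where $j_0$ and $j_1$ are the parts of the integral \eqref{e:j} over $(0,1)$ and $(1,\infty)$. The function $e^{u^2/4}j_0(u)$ decreases and $e^{u^2/4}j_1(u)$ increases, so $j_0/j_1$ decreases. Hence $j\le cj_0$ on $(0,1]$ and $j\le cj_1$ on $[1,\infty)$.

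By \eqref{e:mu}, $\mu(t)\le c\mu(4t)$ for $t<1$. The substitution $t\mapsto4t$ in the integral for $j(2u)$ therefore gives $j_0(u)\le cj(2u)$. A completely monotone function is log-convex, so $\mu(t)\le c\mu(t+1)$ for $t\ge1$. The substitution $t\mapsto t+1$ and the inequality $(u+1)^2/(t+1)\le u^2/t+1$ then give $j_1(u)\le cj(u+1)$. Thus, for some $c_1>1$,
$$
j(u)\le c_1\,j\big(u+(u\wedge1)\big),\qquad u>0 .
$$
Iterate this from $u\ge s$. After $n:=\lceil\log_2(\rho/s)\rceil$ steps, each further step increases the argument by at least $\rho$. So $j(u)\le c_1^{n+3}j(u+3\rho)$, and we take $p:=(d+1)\vee\log_2c_1$.
\end{proof}

Since $S_t\ge t$, conditioning on $S_t$ shows that for Borel $g\ge0$,
\begin{equation}\label{e:density}
\E_x\,g(X_t)\le(4\pi t)^{-d/2}\int_{\R^d}g(y)\,dy .
\end{equation}
Let $U$ be a bounded open set, let $x\in U$, and let $T\le\tau_U$ be a stopping time. By \eqref{e:density} and the Markov property, $\E_x\tau_U<\infty$. We use three standard identities. The strong Markov property gives
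\begin{equation}\label{e:stop}
f(x)=\E_x f(X_T)\qquad\text{if $f$ is regular harmonic in }U .
\end{equation}
The L\'evy system formula (cf.\ \cite{IW}) gives, for Borel $g\ge0$ vanishing on $\overline U$,
\begin{equation}\label{e:levy}
\E_x\,g(X_T)=\E_x\int_0^T\!\!\int_{\R^d}g(z)\,j(|z-X_t|)\,dz\,dt .
\end{equation}
Dynkin's formula gives, for bounded Borel $h$ of class $C^2$ in a neighborhood of $\overline U$,
\begin{equation}\label{e:dynkin}
\E_x\,h(X_T)-h(x)=\E_x\int_0^T\sL h(X_t)\,dt .
\end{equation}
For $h\in C_c^2(\R^d)$ this follows from \cite[Theorem 31.5]{Sa}. A general $h$ is the sum of such a function and a bounded function vanishing near $\overline U$, and \eqref{e:levy} applies to the positive and negative parts of the latter.

Fix a smooth $h_0:\R^d\to[0,1]$ with $h_0(0)=0$ and $h_0=1$ outside $B(0,1)$. For $s\le1$, Taylor's formula shows that $h:=h_0((\cdot-x)/s)$ satisfies $|\sL h|\le cs^{-2}$. By \eqref{e:dynkin},
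\begin{equation}\label{e:exit}
\P_x\big(X_T\notin B(x,s)\big)\le c\,s^{-2}\,\E_xT\qquad\text{if }0<s\le1\text{ and }T\le\tau_{B(x,s)} .
\end{equation}
In particular, $\E_x\tau_{B(x,s)}\ge cs^2$ for $s\le 1$.

\begin{lemma}\label{l:reduce}
Let $D,Q,r,f$ be as in Theorem \ref{t:main}, and put $V:=D\cap B(Q,7r/8)$. Then $f$ is the increasing pointwise limit of bounded non-negative functions that are regular harmonic in $V$ and equal to zero on $D^c\cap B(Q,r)$.
\end{lemma}

\begin{proof}
Let $V_n:=\{y\in V:\delta_D(y)>1/n\}$ and $\tau_n:=\tau_{V_n}$. For $x\in V$ and large $n$, harmonicity gives
$$
f(x)=\E_x[f(X_{\tau_V});\,\tau_n=\tau_V]+\E_x[f(X_{\tau_n});\,\tau_n<\tau_V].
$$
The last term is at most $\sup_{V\setminus V_n}f$, which tends to $0$ by continuous vanishing and compactness. The events $\{\tau_n=\tau_V\}$ increase with $n$. Outside their union, $X_{\tau_n}\in V\setminus V_n$ for all $n$, so by quasi-left-continuity $X$ is in $\partial D\cap B(Q,r)$ at time $\lim_n\tau_n$ almost surely. In that case $\lim_n\tau_n=\tau_V$ and $f(X_{\tau_V})=0$. By monotone convergence, $f(x)=\E_xf(X_{\tau_V})$. It remains to set $f_k(x):=\E_x(f\wedge k)(X_{\tau_V})$ on $V$ and $f_k:=f\wedge k$ on $V^c$, and to let $k\to\infty$.
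\end{proof}

For a ball $B$, let $q_B(t,x,y)$ be the transition density of $W$ killed on leaving $B$. For the unit ball, the following estimate goes back to \cite{DS} and is contained in \cite[Theorem 1]{MS}. The general case follows by scaling.

\begin{prop}\label{p:heat}
For every $K\ge1$ there is $c=c(d,K)>0$ such that, for every ball $B$ of radius $\rho$,
$$
q_B(t,x,y)\ge c\,\rho^{-d-2}\,\delta_B(x)\,\delta_B(y),\qquad x,y\in B,\quad\rho^2\le t\le K\rho^2 .
$$
\end{prop}

\section{Analysis on balls}

For a function $f\ge0$ and a ball $B$ of radius $\rho$, define
$$
m(B):=\rho^{-d-1}\int_Bf(y)\,\delta_B(y)\,dy .
$$

\begin{lemma}\label{l:ball}
Let $f$ be regular harmonic in a bounded open set containing $B=B(a,\rho)$, where $\rho\le1$. Then
\begin{equation}\label{e:lower}
f(x)\ge c\,m(B)\,\delta_B(x)/\rho,\qquad x\in B,
\end{equation}
and
\begin{equation}\label{e:tail}
\rho^2\int_{\R^d}f(z)\,j(|z-a|+\rho)\,dz\le c\,m(B).
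\end{equation}
\end{lemma}

\begin{proof}
Choose $K\ge1$ with $\phi(1/K)\le1/4$, and let $t:=\rho^2\le1$. Since $\phi$ is concave and $\phi(0+)=0$,
$$
\tfrac12\,\P(S_t>Kt)\le\E\big[1-e^{-S_t/(Kt)}\big]\le t\,\phi\big(1/(Kt)\big)\le\phi(1/K)\le\tfrac14 .
$$
Hence $\P(t\le S_t\le Kt)\ge1/2$. If $W$ stays in $B$ during $[0,S_t]$, then $X$ stays in $B$ during $[0,t]$. So by \eqref{e:stop}, the independence of $W$ and $S$, and Proposition \ref{p:heat},
$$
f(x)=\E_xf(X_{t\wedge\tau_B})\ge\E\int_Bq_B(S_t,x,y)f(y)\,dy\ge c\,\rho^{-d-2}\,\delta_B(x)\int_Bf(y)\,\delta_B(y)\,dy .
$$
This is \eqref{e:lower}.

Next let $y\in B(a,\rho/2)$ and $U:=B(y,\rho/4)\subset B$. By \eqref{e:stop}, \eqref{e:levy} and the bound $\E_y\tau_U\ge c\rho^2$,
$$
f(y)\ge\E_y\big[f(X_{\tau_U});\,X_{\tau_U}\notin\overline U\,\big]\ge c\,\rho^2\int_{\{|z-y|>\rho/4\}}f(z)\,j(|z-a|+\rho)\,dz .
$$
Average this over $y\in B(a,\rho/2)$. The average of the left side is at most $c\,m(B)$. For each $z$, the condition $|z-y|>\rho/4$ holds on at least half of the volume of $B(a,\rho/2)$. Fubini's theorem now gives \eqref{e:tail}.
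\end{proof}

\section{Analysis on $C^{1,1}$ open sets}

Let $D$ be as in Theorem \ref{t:main}, and let $n_\xi$ be the inner unit normal at $\xi\in\partial D$. Put $R_0:=1\wedge(R/2)\wedge\Lambda^{-1}$. In the coordinates at $\xi$ we have $|\varphi(\wt y)|\le\Lambda|\wt y|^2/2$, and therefore
\begin{equation}\label{e:balls}
B(\xi+R_0n_\xi,R_0)\subset D,\qquad B(\xi-R_0n_\xi,R_0)\subset D^c .
\end{equation}
If $\xi$ is a boundary point nearest to $x\in D$, then $x=\xi+\delta_D(x)n_\xi$.

\begin{lemma}\label{l:barrier}
There is $s_0\in(0,R_0/2]$ such that
$$
\E_x\,\tau_{D\cap B(x,s)}\le4s\,\delta_D(x)\qquad\text{whenever }x\in D\text{ and }\delta_D(x)\le s\le s_0 .
$$
\end{lemma}

\begin{proof}
Define a continuous function on $(0,1]$ by
$$
k(u):=\frac1{R_0}\Big(d+\int_{\R^d}(1\wedge|z|^2)\,j(|z|)\,dz\Big)+\int_{\{u<|z|<1\}}|z|\,j(|z|)\,dz .
$$
By Fubini's theorem, the integral of the last term over $u\in(0,1)$ equals $\int_{\{|z|<1\}}|z|^2j(|z|)\,dz$, which is finite. So we can choose $s_0\in(0,R_0/2]$ with $\int_0^{2s_0}k(u)\,du\le1/2$.

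Given $s\le s_0$, let $F$ be the continuous function on $\R$ that is zero on $(-\infty,0]$, is constant on $[2s,\infty)$, and satisfies
$$
F'(u)=1-\frac u{4s}-\int_0^uk(v)\,dv,\qquad0<u<2s .
$$
Then $0\le F'\le1$ on $(0,2s)$, $F$ is concave on $[0,\infty)$, and $0\le F(u)\le u^+\wedge1$.

Let $\xi$ be a boundary point nearest to $x$, and set
$$
b:=\xi-R_0n_\xi,\qquad\ell(y):=|y-b|-R_0,\qquad h:=F\circ\ell .
$$
Then $\ell(x)=\delta_D(x)\le s$. By \eqref{e:balls}, $D\cap B(x,s)$ lies in the annulus $A:=\{0<\ell<2s\}$. We claim that $\sL h\le-1/(4s)$ on $A$.

Fix $y\in A$ and $z\in\R^d$, and write $u:=\ell(y)$, $v:=\ell(y+z)$. Since $|y-b|>R_0$ and $\ell$ is $1$-Lipschitz,
$$
v-u\le\frac{|y+z-b|^2-|y-b|^2}{2|y-b|}\le\nabla\ell(y)\cdot z+\frac{|z|^2}{2R_0},
\qquad v^-\le|z|\,\1_{\{|z|>u\}} .
$$
By concavity,
$$
F(v)-F(u)=F(v^+)-F(u)\le F'(u)(v^+-u)\le F'(u)(v-u)+v^- .
$$
Together these give
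$$
h(y+z)-h(y)-\nabla h(y)\cdot z\le\frac{|z|^2}{2R_0}+|z|\,\1_{\{|z|>u\}} .
$$
In \eqref{e:gen} we use this bound for $|z|<1$, and $h(y+z)-h(y)\le1$ for $|z|\ge1$. Also,
$$
\Delta h(y)=F''(u)+F'(u)\,\frac{d-1}{|y-b|}\le F''(u)+\frac d{R_0}.
$$
Thus $\sL h(y)\le F''(u)+k(u)=-1/(4s)$, as claimed.

Apply \eqref{e:dynkin} in $A_n:=\{1/n<\ell<2s-1/n\}$ for large $n$. Since $h\ge0$, we get
$$
\E_x\tau_{A_n}\le4s\,h(x)\le4s\,\delta_D(x).
$$
By quasi-left-continuity $\tau_{A_n}\uparrow\tau_A$ almost surely, and $\tau_A\ge\tau_{D\cap B(x,s)}$. The lemma follows.
\end{proof}

\section{Boundary Harnack principle}

\begin{proof}[Proof of Theorem \ref{t:main}]
We work in the coordinates at $Q$, so that $Q=0$. Inequality \eqref{e:bhp} is preserved under pointwise limits. By Lemma \ref{l:reduce}, it is therefore enough to prove it for bounded $f\ge0$ that are regular harmonic in $V=D\cap B(0,7r/8)$ and zero on $D^c\cap B(0,r)$. Put
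$$
\kappa:=\frac1{24}\wedge\frac{s_0}R,\qquad\rho:=\kappa r\le s_0,\qquad D':=D\cap B(0,3r/4).
$$

To each $x\in D'$ we attach a ball $B_x:=B(x^*,\rho)$. If $\delta_D(x)\ge\rho$, let $x^*:=x$. Otherwise let $x^*:=\xi+\rho n_\xi$, where $\xi$ is a boundary point nearest to $x$. By \eqref{e:balls},
\begin{equation}\label{e:Bx}
|x-x^*|<\rho,\qquad B_x\subset V,\qquad\delta_{B_x}(x)=\delta_D(x)\wedge\rho .
\end{equation}
Let $M:=\sup_{x\in D'}m(B_x)<\infty$. We will show that $f(x)$ is comparable to $M\delta_D(x)/r$ on $D\cap B(0,r/2)$.

\medskip\noindent\emph{Step 1: the lower bound.}
We claim that $m(B_x)\ge c\,m(B_y)$ for all $x,y\in D'$.

Suppose first that $r>\kappa/(4\Lambda)$. Then $\rho$ is bounded below by a constant, and $j(|z-x^*|+\rho)\ge j(2R)$ for $z\in B_y$. So \eqref{e:tail} gives $m(B_x)\ge c\int_{B_y}f\ge c\,m(B_y)$.

Now suppose that $r\le\kappa/(4\Lambda)$, so that $|\varphi(\wt z)|\le\Lambda r^2/2\le\rho/8$ for $|\wt z|\le r$. Since $B_x,B_y\subset V$, the last coordinates of $x^*$ and $y^*$ are at least $7\rho/8$. Increasing these coordinates by $\rho/4$ moves both points into the convex set
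$$
\{a:\ a_d\ge9\rho/8,\ |a|\le3r/4+2\rho\},
$$
and $B(a,\rho)\subset V$ for every $a$ in this set. Hence we can pass from $B_y$ to $B_x$ through balls of radius $\rho$ contained in $V$, in at most $8/\kappa+3$ steps, each moving the center by at most $\rho/4$. If $B(a,\rho)$ and $B(a',\rho)$ are consecutive, then \eqref{e:lower} gives $f\ge c\,m(B(a,\rho))$ on $B(a',\rho/2)$, and so $m(B(a',\rho))\ge c\,m(B(a,\rho))$. The claim follows.

Thus $m(B_x)\ge cM$ for every $x\in D'$. By \eqref{e:lower}, \eqref{e:Bx} and $\delta_D(x)\le r$,
\begin{equation}\label{e:LB}
f(x)\ge c\,M\,\delta_D(x)/r,\qquad x\in D' .
\end{equation}

\medskip\noindent\emph{Step 2: a local estimate.}
With $p$ from Lemma \ref{l:j}, define
$$
\sigma(x):=\kappa\,(3r/4-|x|)^+\le\rho,\qquad w(x):=(\sigma(x)/\rho)^p,\qquad N:=\sup_{x\in\R^d}w(x)f(x).
$$
Here $N<\infty$ because $f$ is bounded, and $wf=0$ outside $D'$. We claim that there is a constant $C_1\ge1$ such that, for $x\in D'$, $0<s\le\sigma(x)$, $U:=D\cap B(x,s)$ and every stopping time $T\le\tau_U$,
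\begin{equation}\label{e:local}
f(x)\le\E_x[f(X_T);\,X_T\in U]+C_1\,(\rho/s)^p\,(N+M)\,\frac{\E_xT}{s^2}.
\end{equation}

Indeed, $U\subset V$, so $f(x)=\E_xf(X_T)$. We split the event $\{X_T\notin U\}$ into three parts. On $B(x,s)\setminus U$ the function $f$ is zero. On $B(x,2s)$ we have $\sigma\ge\sigma(x)-2\kappa s\ge s/2$, and hence $f\le(2\rho/s)^pN$. So \eqref{e:exit} gives
$$
\E_x[f(X_T);\,s\le|X_T-x|<2s]\le c\,(\rho/s)^p\,N\,s^{-2}\,\E_xT .
$$
Finally, if $y\in U$ and $|z-x|\ge2s$, then Lemma \ref{l:j} and \eqref{e:Bx} give
$$
j(|z-y|)\le j(|z-x|-s)\le c\,(\rho/s)^pj(|z-x|+2\rho)\le c\,(\rho/s)^pj(|z-x^*|+\rho).
$$
By \eqref{e:levy}, and by \eqref{e:tail} for the ball $B_x$,
$$
\E_x[f(X_T);\,|X_T-x|\ge2s]\le c\,(\rho/s)^p\,M\,\rho^{-2}\,\E_xT .
$$
Since $s\le\rho$, this proves \eqref{e:local}.

\medskip\noindent\emph{Step 3: the upper bound.}
We first observe that
\begin{equation}\label{e:decay}
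w(x)f(x)\le4C_1(N+M)\,\frac{\delta_D(x)}{\sigma(x)},\qquad x\in D' .
\end{equation}
If $\delta_D(x)\le\sigma(x)$, this follows from \eqref{e:local} with $s=\sigma(x)$ and $T=\tau_U$, together with Lemma \ref{l:barrier}. Otherwise it follows from $wf\le N$.

Let $\eps:=1/(16C_1)$ and $x\in D'$. If $\delta_D(x)\le2\eps\sigma(x)$, then \eqref{e:decay} gives $w(x)f(x)\le(N+M)/2$. If $\delta_D(x)>2\eps\sigma(x)$, we use \eqref{e:local} with
$$
s:=\eps\sigma(x),\qquad t:=\eps^{p+1}s^2,\qquad T:=t\wedge\tau_U .
$$
In this case $\delta_{B_x}(x)\ge2s$ by \eqref{e:Bx}. Hence $\delta_{B_x}\ge s$ on $U$, and $\int_Uf\le s^{-1}\rho^{d+1}M$. On $\{X_T\in U\}$ we have $T=t$, so \eqref{e:density} yields
$$
\E_x[f(X_T);\,X_T\in U]\le(4\pi t)^{-d/2}\int_Uf(y)\,dy\le c\,(\rho/s)^{d+1}M\le c\,(\rho/s)^pM .
$$
Multiplying \eqref{e:local} by $w(x)=\eps^{-p}(s/\rho)^p$, we obtain $w(x)f(x)\le cM+C_1\eps(N+M)$.

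The two cases together give
$$
N\le cM+\tfrac12(N+M).
$$
Since $N$ is finite, $N\le cM$. On $B(0,r/2)$ we have $\sigma\ge\kappa r/4$ and $w\ge4^{-p}$, so \eqref{e:decay} becomes
$$
f(x)\le c\,M\,\delta_D(x)/r,\qquad x\in D\cap B(0,r/2).
$$
Combined with \eqref{e:LB} at the point $y$, this proves \eqref{e:bhp}.
\end{proof}

\end{document}
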